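\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\we}{\wedge}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lm}[thr]{Lemma}
\newtheorem{pro}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A global first order form of the Einstein constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a coclosed orthonormal coframe the vacuum Einstein constraints become a system of first order. Oko{\l}\'ow and Szymankiewicz showed that this form is available locally for real-analytic metrics. We prove that every spatially closed, orientable, globally hyperbolic smooth vacuum spacetime has a Cauchy surface on which it is available globally. The surface can be chosen $C^1$-close to any given spacelike Cauchy surface, and the coframe can be chosen in any homotopy class. We also prove that the local reduction holds for all data of class $C^{1,\alpha}\times C^{0,\alpha}$ or better, with no change of the surface and no loss of derivatives.
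\end{abstract}

%***************************************************
\section{Introduction}
%***************************************************

Initial data for the vacuum Einstein equations consist of a Riemannian metric $q$ and a symmetric tensor $K$ on a three-manifold $\Sigma$, subject to four constraints. One of these, the scalar constraint, is of second order in $q$.

Oko{\l}\'ow \cite{oko} observed that the second order terms disappear from the teleparallel constraints if $q$ is described by a \emph{coclosed} orthonormal coframe, $d{*}\theta^I=0$. He conjectured that such a coframe always exists. Oko{\l}\'ow and Szymankiewicz \cite{os} identified the teleparallel constraints with the Einstein ones. Using a theorem of Bryant \cite{bry}, they concluded that for \emph{real-analytic} metrics the Einstein constraints are \emph{locally} equivalent to a first order system. They asked whether analyticity can be replaced by smoothness or by still lower regularity.

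We address both restrictions. Theorem \ref{local} answers the question of \cite{os}: a $C^{l,\alpha}$ metric, $l\geq1$, has local coclosed orthonormal coframes of class $C^{l,\alpha}$ if and only if its scalar curvature is of class $C^{l-1,\alpha}$. For solutions of the constraints this condition is automatic.

Our main result, Theorem \ref{main}, is global. In a spacetime satisfying the weak energy condition, every closed oriented spacelike hypersurface can be $C^1$-approximated by smooth ones which carry a global smooth coclosed orthonormal coframe. Hence the first order system of \cite{os}, without any modification, generates all orientable, spatially closed, maximal globally hyperbolic vacuum spacetimes. For a non-compact hypersurface we obtain the coframe over any compact part.

The closest global results known to us relax orthonormality. Gromov \cite[p.~182]{gro} showed that every frame on a closed oriented three-manifold is homotopic to a divergence-free one (see also \cite[Appendix A]{sal}). Lin \cite{lin} found divergence-free frames which are orthonormal up to a common factor. Coclosed orthonormal coframes correspond to generalized Killing spinors \cite{ms}, for which particular non-analytic examples were given in \cite{amm}. Which \emph{fixed} metrics on a closed manifold admit them is a question of Bryant (see \cite{lin}). We do not settle it, since our proof uses the freedom to move the hypersurface.

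The proof draws on several known ideas. We remove a metric defect one square at a time by corrugations, as Nash and Kuiper did \cite{nash,kui}; corrugations of spacelike hypersurfaces appear in \cite{bou}. The ellipticity of the linearized problem was noted, for positive scalar curvature, by Flamencourt and Moroianu \cite{fm}. Our basic estimate is modelled on Blaschke's proof of the infinitesimal rigidity of convex surfaces \cite[Chapter 12]{spi}. In contrast to the Nash--Kuiper process, ours stops after finitely many steps and gives smooth fields. The last step is possible because the scalar constraint itself supplies the required ellipticity.

Section 2 fixes the notation and Section 3 treats the local problem. Section 4 states the global theorem and constructs the starting point of its proof. Sections 5 and 6 develop the two tools, which are combined in Section 7. Section 8 is a summary. Two calculations are placed in appendices.

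%***************************************************
\section{Preliminaries}
%***************************************************

Throughout, $\Sigma$ is a connected oriented three-manifold and coframes are positively oriented. All fields are smooth unless stated otherwise. For a one-form $\xi$ we write $\xi^2=\xi\otimes\xi$.

\subsection{The first order system}

Let $(\theta^I)$ be an orthonormal coframe of $q$, with dual frame $(e_I)$. Put
\[
2*d\theta^I=\beta^I{}_J\,\theta^J,\qquad r_{IJ}=2(K_{IJ}-K^L{}_L\,\delta_{IJ}).
\]
A ring denotes the traceless symmetric part, and a comma the derivative along $e_I$. By \cite[Sections 3 and 4]{os}, the equations
\begin{equation}
\begin{aligned}
\beta^{[IJ]}&=0, &\qquad \tfrac23 r^K{}_K{}^{,J}+2\mathring r^{JM}{}_{,M}+\mathring r^{IM}\mathring\beta_{IN}\epsilon^{JN}{}_M&=0,\\
r^{[IJ]}&=0, & \mathring r^{IJ}\mathring r_{IJ}-\tfrac16(r^K{}_K)^2+\mathring\beta^{IJ}\mathring\beta_{IJ}-\tfrac16(\beta^K{}_K)^2&=0
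\end{aligned}
\label{sys}
\end{equation}
hold if and only if the coframe is coclosed and $(q,K)$ satisfies the vacuum constraints.

\subsection{The connection as a tensor field}

Define a tensor $A$ by
\begin{equation}
\nabla_Xe_I=AX\times e_I,\qquad A(X,X')=q(AX,X').
\label{A}
\end{equation}
Then $\operatorname{curl}e_I=Ae_I-(\tr A)e_I$, that is, $\beta_{IJ}=2(A_{IJ}-\tr A\,\delta_{IJ})$. So the coframe is coclosed if and only if $A$ is symmetric, or equivalently the two-form $\mathfrak b=A_{IJ}\,\theta^I\we\theta^J$ vanishes.

Put
\[
\sigma(S,T)=\tfrac12\big(\tr S\,\tr T-\tr(ST)\big),\qquad \sigma(S)=\sigma(S,S).
\]
With $\beta_I=\frac12\epsilon_{IJK}\beta^{JK}=\Div e_I$ we have $\mathfrak b=\beta_I{*}\theta^I$, hence $*d\mathfrak b=\beta^I{}_{,I}+\beta^I\beta_I$. The expression for the scalar curvature $\rho$ in \cite[Appendix B]{os} therefore reads
\begin{equation}
*d\mathfrak b=\sigma(A)-\rho/2.
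\label{db}
\end{equation}
For a spacelike hypersurface with unit normal $\nn$ in a spacetime with Einstein tensor $G$, the Gauss equation turns this into
\begin{equation}
\sigma(A)+\sigma(K)=G(\nn,\nn)+*d\mathfrak b.
\label{gauss}
\end{equation}
By approximation, \eqref{db} and the equivalence in Section 2.1 hold in the sense of distributions when $\theta^I\in C^1$ and $K\in C^0$.

On symmetric tensors $\sigma$ has signature $(1,5)$. We call a symmetric tensor $T$ \emph{timelike} if $\sigma(T)>0$ and $\tr T>0$. Timelike tensors form a convex cone which contains the positive definite ones. The form $\sigma$ is negative definite on the $\sigma$-orthogonal complement of a timelike tensor.

Let $\nu$ be a unit covector and let $\top$ denote projection to its kernel. For symmetric $S$,
\begin{gather}
\sigma(S,\nu^2)=\tfrac12\tr S^\top,\qquad \sigma(\xi^2,\zeta^2)=\tfrac12|\xi\we\zeta|^2,\label{s1}\\
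\sigma(S)=S(\nu,\nu)\tr S^\top+\det S^\top-|(S\nu)^\top|^2.\label{s2}
\end{gather}
Since $\sigma(\xi^2)=0$, we also have:
\begin{equation}
\text{if $\sigma(S,\xi^2)\neq0$, then some linear combination of $S$ and $\xi^2$ is timelike.}
\label{s3}
\end{equation}

\subsection{Coframes as triples of two-forms}

The triple $\Omega^I=*\theta^I=\frac12\epsilon^I{}_{JK}\theta^J\we\theta^K$ determines the coframe, and the triples so obtained form an open set (compare \cite{fls}). We call them \emph{framings} and write $q(\Omega)=\delta_{IJ}\theta^I\otimes\theta^J$. A coframe is coclosed exactly when its framing is closed.

We identify a matrix $M$ with the triple $M^I{}_J\Omega^J$. The derivative of $\Omega\mapsto q(\Omega)$ is then
\begin{equation}
q'(M)=(\tr M)\,\delta-M-M^t .
\label{dq}
\end{equation}
Thus $q'$ annihilates antisymmetric matrices, and $q'(\hat S)=S$ for symmetric $S$ and $\hat S=\frac12((\tr S)\delta-S)$. If $\Omega$ is closed and $N$ is a function, then
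\begin{equation}
d(N\theta^I)=*(\nabla N\times e_I)-2N\hat A^I,\qquad q'(d(N\theta))=-2NA.
\label{lapse}
\end{equation}

%***************************************************
\section{Coclosed coframes of non-analytic metrics}
%***************************************************

\begin{thr}\label{local}
Let $l\in\{1,2,\ldots,\infty\}$ and $0<\alpha<1$. A metric $q\in C^{l,\alpha}$ has a coclosed orthonormal coframe of class $C^{l,\alpha}$ near each point if and only if $\rho\in C^{l-1,\alpha}$. In particular, every solution $(q,K)\in C^{l,\alpha}\times C^{l-1,\alpha}$ of the vacuum constraints is locally given by a solution of \eqref{sys} of the same regularity.
\end{thr}

\begin{proof}
Necessity follows from \eqref{db}. The last statement follows from the first, because the scalar constraint gives $\rho=-2\sigma(K)$.

For sufficiency fix $x_0$. For large $s$ the matrix
\[
A_*=\operatorname{diag}\big(s,\;2s,\;-2s/3+\rho(x_0)/(6s)\big)
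\]
has distinct eigenvalues, $\pi_*=(\tr A_*)\delta-A_*$ is positive definite, and $\sigma(A_*)=\rho(x_0)/2$. Take an orthonormal coframe of class $C^{l,\alpha}$. Rotating it by a rotation vector $\omega$ with $\omega(x_0)=0$ adds $\nabla\omega$ to $A(x_0)$, so we may assume $A(x_0)=A_*$. Choose coordinates centred at $x_0$ with $\theta^I(x_0)=dx^I$.

Let $U$ be a $C^{1,\alpha}$ one-form on the closed unit ball. Rotate the coframe on $\{|x|\leq\ep\}$ by the rotation vector $\ep U(x/\ep)$. As functions of $y=x/\ep$, the coordinate components of the new tensor $A$ are
\[
A=A_*+\nabla U+\mathcal N_\ep(U).
\]
Here $\mathcal N_\ep:C^{1,\alpha}\to C^{0,\alpha}$ and its derivative tend to zero with $\ep$, uniformly on bounded sets. We regard $\mathfrak b$ as the form $A_{ij}\,dy^i\we dy^j$.

The Hodge--Morrey decomposition on the ball \cite[Chapters 6--8]{cdk} provides a bounded operator $\mathcal P$ from $C^{0,\alpha}$ two-forms to $C^{1,\alpha}$ one-forms such that $\Div\mathcal P\eta=0$, and $d\mathcal P\eta=\eta$ whenever $d\eta=0$. Put $U=dF+\mathcal P\eta$, where $\eta\in C^{0,\alpha}$ is closed and $F\in C^{2,\alpha}$ vanishes on the boundary. Consider the map
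\[
(\eta,F)\longmapsto\big(d\mathcal P\mathfrak b,\;\sigma(A)-\rho/2\big),
\]
with values in pairs of a closed two-form and a function, both of class $C^{0,\alpha}$. For $\ep=0$ it vanishes at the origin, where its derivative is
\[
(\eta,F)\longmapsto\big(\eta,\;\pi_*^{ij}\partial_i\partial_jF+\pi_*^{ij}\partial_i(\mathcal P\eta)_j\big).
\]
This is an isomorphism by Schauder theory. For small $\ep$ the map therefore has a small zero, at which its derivative is invertible. By \eqref{db} the second equation says that $\mathfrak b$ is closed. The first one then gives $\mathfrak b=d\mathcal P\mathfrak b=0$.

For regularity, note that $U_1=dF$ and $U_2=\mathcal P\eta$ solve the first order system
\[
dU_1=0,\qquad \Div U_2=0,\qquad \mathfrak b=0,\qquad \sigma(A)=\rho/2.
\]
Its dependence on $y$ is of class $C^{l-1,\alpha}$. The symbol of its linearization is close to
\[
(U_1,U_2)\mapsto\big(\xi\we U_1,\;\xi\cdot U_2,\;\xi\we(U_1+U_2),\;\pi_*(\xi,U_1+U_2)\big),
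\]
which is injective for $\xi\neq0$. Difference quotients and interior Schauder estimates give $U\in C^{l,\alpha}$ in the open ball.
\end{proof}

The global argument needs the following supplement.

\begin{lm}\label{stab}
Let $q$ be smooth and $x_0\in\Sigma$. There is a ball around $x_0$ on which every smooth metric $C^3$-close to $q$ equals $q(\Omega)$ for a smooth closed framing $\Omega$, which depends continuously in $C^1$ on the metric. The tensor $A$ has distinct eigenvalues and $(\tr A)\delta-A>0$. Every smooth symmetric tensor on $\Sigma$ equals $q'(\dot\Omega)$ on this ball for some smooth closed $\dot\Omega$.
\end{lm}

\begin{proof}
Fix a small $\ep$ in the preceding proof, so that $A$ is close to $A_*$. Apply the implicit function theorem with the metric as a parameter. The derivative of the solution along a line of metrics gives $\dot\Omega$. It is smooth, because it comes from a solution of the linearization of the elliptic system above.
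\end{proof}

%***************************************************
\section{Global coclosed coframes}
%***************************************************

\subsection{The main theorem}

Let $(\Mc,g)$ be a smooth time-oriented four-dimensional spacetime. The \emph{weak energy condition} means that $G(X,X)\geq0$ for all timelike vectors $X$. It holds in vacuum.

\begin{thr}\label{main}
Suppose that $(\Mc,g)$ satisfies the weak energy condition, and let $f_*:\Sigma\to\Mc$ be a spacelike embedding.
\begin{enumerate}
\item[(a)] Let $\Sigma$ be closed, and fix a homotopy class of coframes. Then arbitrarily $C^1$-close to $f_*$ there are smooth spacelike embeddings $f$ such that $f^*g$ has a global smooth coclosed orthonormal coframe in this class.
\item[(b)] Let $\Sigma$ be non-compact. Then every compact subset has a neighbourhood $O$ such that $f_*|_O$ is a $C^1$-limit of smooth spacelike embeddings whose induced metrics have smooth coclosed orthonormal coframes on $O$.
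\end{enumerate}
\end{thr}

A $C^1$-small deformation of a compact spacelike Cauchy surface is again a Cauchy surface. So we obtain:

\begin{cor}
Every smooth maximal globally hyperbolic vacuum spacetime with closed orientable Cauchy surfaces is the maximal development of a global smooth solution of \eqref{sys}.
\end{cor}

Until Section 7.3 we assume that $\Sigma$ is closed.

\subsection{Subsolutions}

A \emph{configuration} $\Phi=(\Omega,f)$ consists of a framing and a spacelike immersion $f:\Sigma\to\Mc$. It is \emph{closed} if $d\Omega=0$, and its \emph{defect} is
\[
D(\Phi)=f^*g-q(\Omega).
\]
We seek a closed configuration with zero defect. The tensor $A$ is that of $\Omega$, and $K=\nabla\nn$ is the extrinsic curvature of $f$. Traces and $\sigma$ are taken with $q(\Omega)$. At a closed configuration, \eqref{lapse} gives
\begin{equation}
D'\big(d(N_1\theta),\,N_2\nn\big)=2N_1A+2N_2K.
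\label{AK}
\end{equation}

Let $U_0\Subset U_1$ be open balls centred at a point $x_0$. An \emph{admissible subsolution of length} $m$ is a closed configuration with
\[
D(\Phi)=Z_1+\ldots+Z_m,\qquad Z_j=a_j^2\,dv_j^2,
\]
which has the following properties.
\begin{enumerate}
\item[(S1)] The functions $v_j$ are defined on $\Sigma\setminus\{x_0\}$ and have no critical points. For $j<m$, the form $dv_j\we dv_m$ vanishes nowhere. The functions $a_j\geq0$ are smooth, with zero set $\bar U_1$ for $j<m$ and $\bar U_0$ for $j=m$.
\item[(S2)] On $\bar U_1$ the tensors $K$ and $(\tr A)\delta-A$ are positive definite, and every non-trivial linear combination of $A$ and $K$ has rank at least two.
\item[(S3)] Every symmetric tensor field is of the form $D'(\dot\Omega,\dot f)-\sum_j\dot b_jZ_j$, with $\dot\Omega$ closed and $\dot b_j$ functions.
\end{enumerate}
The plan is to construct one such subsolution and then to reduce its length to zero.

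\subsection{The initial subsolution}

\begin{lm}\label{init}
There is an admissible subsolution of some length $m\geq2$ with $\Omega$ in the given homotopy class, $f$ arbitrarily $C^1$-close to $f_*$, and $Z_m$ arbitrarily small in $C^0$.
\end{lm}

\begin{proof}
A $C^1$-small normal deformation of $f_*$ near $x_0$ makes $K(x_0)$ equal to the induced metric. Call the new embedding $f$ and put $q=f^*g$. Let $\Omega_{\rm loc}$ be the framing of $q$ given by Lemma \ref{stab}. It satisfies the conditions of (S2) near $x_0$, since $A$ has distinct eigenvalues.

By Gromov's theorem quoted in the Introduction, the given class contains a closed framing $\Omega_*$: contract a divergence-free frame with the volume form. Multiplying by a constant matrix of positive determinant, we arrange $\Omega_*(x_0)=\Omega_{\rm loc}(x_0)$.

Use normal coordinates of $q$ at $x_0$, with balls $B_s$. For $0<\lambda<1$ let $\Omega'$ have the components $\Omega_{\rm loc}(\lambda x)$. On $B_{3s}$ the closed triple $\Omega'-\Omega_*$ is $O(s)$, uniformly in $\lambda$, so its radial primitive is $O(s^2)$. Cutting off this primitive gives, for small $s$, a closed framing $\tilde\Omega=\Omega_*+O(s)$ on $\Sigma$ which equals $\Omega'$ near $\bar B_{2s}$. Fix such an $s$, small enough that the conditions of (S2) hold on $B_{3s}$ and the metrics of the geodesic spheres in $B_{3s}$ increase with the radius. Then fix $\lambda$ so that $q(\lambda^2\tilde\Omega)=\lambda^2q(\tilde\Omega)<q$.

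Let $\Psi$ be a radial map of $B_{2s}$ which is the identity on $B_{\lambda s}$, equals $x\mapsto\lambda x$ near the boundary, and has radial derivative in $(0,1]$. Then $\Psi^*q\leq q$. The formula
\begin{equation}
\Omega=\Psi^*\Omega_{\rm loc}\ \text{ on }B_{2s},\qquad \Omega=\lambda^2\tilde\Omega\ \text{ elsewhere}
\label{glue}
\end{equation}
defines a closed framing. It is the pull-back of $\lambda^2\tilde\Omega$ by a diffeomorphism isotopic to the identity, so it lies in the given class.

Choose $U_0\Subset U_1\Subset B_{\lambda s}$, and smooth functions $\chi_0,\chi_1\geq0$ with zero sets $\bar U_0,\bar U_1$. Every open orientable three-manifold immerses in $\R^3$ \cite{whi}. Fix an immersion of $\Sigma\setminus\{x_0\}$, let $q_E$ be the induced flat metric, and let $v_m$ be one of the coordinate functions. Now repeat \eqref{glue} with $\Omega_{\rm loc}$ replaced by the framing that Lemma \ref{stab} assigns to
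\[
q-\delta\,(\chi_1^2\,q_E+\chi_0^2\,dv_m^2),
\]
where $\delta>0$ is small. Then (S2) holds, the defect $D$ is positive definite outside $\bar U_1$, and $D=\delta(\chi_1^2q_E+\chi_0^2dv_m^2)$ on $B_{\lambda s}$.

Put $a_m=\sqrt\delta\,\chi_0\chi$, where $0<\chi\leq1$ equals $1$ near $\bar U_1$ and is sufficiently small outside $B_{\lambda s}$. Then $(D-Z_m)/\chi_1^2$ is smooth and positive definite on $\Sigma\setminus U_1$. In the flat coordinates its values form a compact set of positive definite matrices. This set lies in the interior of the cone spanned by finitely many squares $dv_j^2$, where the $v_j$ are linear functions, none proportional to $v_m$. A partition of unity gives $(D-Z_m)/\chi_1^2=\sum_{j<m}c_j\,dv_j^2$ with smooth $c_j>0$. With $a_j=\chi_1\sqrt{c_j}$ we obtain (S1).

To verify (S3), use Lemma \ref{stab} to produce the given tensor near $\bar U_1$ by a closed $\dot\Omega$. Extend $\dot\Omega$ to $\Sigma$ by cutting off a primitive. The remainder is supported outside $\bar U_1$, where the $Z_j$ span all symmetric tensors.
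\end{proof}

%***************************************************
\section{From approximate to exact solutions}
%***************************************************

Given fixed symmetric tensors $Z_j$ (possibly none), consider the first order operator
\[
\Fc(\Omega,f,b)=D(\Omega,f)-\sum\nolimits_jb_jZ_j
\]
on closed configurations. We describe $f$ in an exponential chart, and write $w$ for the deviation of $(\Omega,f,b)$ from a base point. Let $\|\cdot\|_l$ be fixed Sobolev norms. We use the Nash--Moser theorem in the quantitative form of Baldi and Haus.

\begin{thr}[\cite{bh}]\label{NM}
For each integer $d\geq6$ there are $l_*$ and $C$ with the following property. Let $1\leq M_0\leq M_1\leq\ldots$. Suppose that $\Fc$ is defined for $\|w\|_d\leq1/M_0$, that for smooth $w$ in this ball $\Fc'(w)$ has a right inverse $R(w)$, and that for all $l$
\begin{align*}
\|\Fc''(w)(u,u')\|_l&\leq M_l\big(\|u\|_{l+1}\|u'\|_d+\|u\|_d\|u'\|_{l+1}+(1+\|w\|_{l+1})\|u\|_d\|u'\|_d\big),\\
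\|R(w)S\|_l&\leq M_l\big(\|S\|_{l+d}+\|w\|_{l+d}\|S\|_d\big).
\end{align*}
Then for every smooth $S$ with $CM_{l_*}^3\|S\|_{l_*}\leq1$ there is a smooth $w$ such that $\Fc(w)=\Fc(0)+S$ and $\|w\|_d\leq CM_{l_*}\|S\|_{l_*}$.
\end{thr}

This is Theorem 2.1 of \cite{bh} with, in its notation, $E_a=H^a$, $F_a=H^{a+d}$, $a_0=\mu=a_1=d+1$, $\alpha=\beta=2d+3$ and $a_2=3d+6$. The smoothing operators are spectral projections of Laplacians; those of the Hodge Laplacian preserve closed forms. If the hypotheses hold for some constants, we say that $\Fc$ is \emph{tamely surjective} at the base point.

Fix a function $v$ on $\Sigma\setminus\{x_0\}$ and let $S^1=\R/2\pi\mathbb Z$. A \emph{two-scale field} is a family $F(x,v(x)/\ep,\ep)$, where $F(x,t,\ep)$ is smooth on $\Sigma\times S^1\times[0,\ep_0)$ and independent of $t$ near $x_0$. Its \emph{profile} is $F(x,t,0)$. Every norm of a two-scale field is bounded by a power of $1/\ep$. We write $O(\ep^\infty)$ for a quantity that is $O(\ep^n)$ for all $n$, in all norms unless one is specified.

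\begin{pro}\label{corr}
Let $\Phi_\ep=(\Omega,f)$ be configurations such that $\Omega$, $f$ and $df$ are two-scale fields. Assume that their profiles are a framing, a fixed immersion and a spacelike injection, respectively. Suppose moreover:
\begin{enumerate}
\item[(i)] $d\Omega=O(\ep^\infty)$.
\item[(ii)] For each triple $E$ of exact three-forms there is a two-scale variation $(\dot\Omega,\dot f,\dot b)$ with $D'(\dot\Omega,\dot f)=\sum\dot b_jZ_j$ and $d\dot\Omega=E+O(\ep)$ in $C^0$.
\item[(iii)] There are two-scale one-forms $\Theta^I=\Theta^I{}_J\theta^J$, with $d\Theta^I$ bounded, such that the symmetric part of the profile of $(\Theta_{IJ})$ is a positive multiple of $\delta_{IJ}$.
\item[(iv)] Near each $(x,t)$, some combination of $A$, $K$ and the $Z_j$ with two-scale coefficients is a two-scale field with timelike profile.
\end{enumerate}
Then for small $\ep$ there are a smooth closed configuration $\tilde\Phi$ and functions $b_j$ such that $D(\tilde\Phi)=D(\Phi_\ep)+\sum b_jZ_j$. Both $\tilde\Phi-\Phi_\ep$ and $b_j$ are $O(\ep^\infty)$ in $C^4$, and $\Fc$ is tamely surjective at $\tilde\Phi$.
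\end{pro}

\begin{proof}
By (i) and Hodge theory, a change of size $O(\ep^\infty)$ makes $\Omega$ closed. Take the result, with $b=0$, as base point. It suffices to verify the hypotheses of Theorem \ref{NM} with each $M_l$ bounded by a power of $1/\ep$. For $\Fc''$ this is Moser's estimate for compositions.

We construct $R(w)$ for $\|w\|_d\leq\ep^{n_0}$, with $d$ and $n_0$ large and fixed. Below, all geometric objects belong to the configuration given by $w$. The constants $C$ do not depend on $\ep$ or $w$.

\emph{Variations annihilated by $\Fc'$.} Here $\dot\Omega$ need not be closed. By (iv), a partition of unity on $\Sigma\times S^1$ gives two-scale coefficients for which
\[
T=y_1A+y_2K+\sum z_jZ_j
\]
is bounded and uniformly timelike. By \eqref{dq} and \eqref{AK}, $\Fc'$ annihilates $(M,0,0)$ for antisymmetric $M$. For every function $N$ it also annihilates
\begin{equation}
\big(N\hat T+\tfrac12d(Ny_1\theta),\;\tfrac12Ny_2\,\nn,\;-Nz_j\big).
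\label{null}
\end{equation}

\emph{The basic estimate.} For $u:\Sigma\to\R^3$ write $du^I=B^I{}_J\theta^J$, and let $B^{\rm a}$ be the antisymmetric part of $B$. Define a quadratic form $Q$ by
\[
Q(B)\,{\rm vol}=\tfrac12\epsilon_{IJK}\,\Theta^I\we du^J\we du^K .
\]
It is the contraction of $\Theta$ with the cofactor matrix of $B$. For symmetric $B$, (iii) shows that $Q(B)$ is a positive multiple of $\sigma(B)$ up to $O(\ep)|B|^2$. Hence $Q$ is uniformly negative definite on the subspace $B^{\rm a}=0$, $\sigma(T,B)=0$. It follows that
\[
C^{-1}|B|^2\leq-Q(B)+C\big(|B^{\rm a}|^2+\sigma(T,B)^2\big).
\]
By Stokes' theorem and the bound on $d\Theta$, we have $|\int Q(B)\,{\rm vol}|\leq C\|u\|_0\|du\|_0$. Therefore
\begin{equation}
\|du\|_0^2\leq C\int\big(|B^{\rm a}|^2+\sigma(T,B)^2\big){\rm vol}+C\|u\|_0^2.
\label{gard}
\end{equation}

\emph{Removal of the last term.} Let $\delta>0$. Finitely many non-constant eigenfunctions of a fixed Laplacian give triples $E_n$ of exact three-forms such that
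\[
\|u\|_0^2\leq\delta\|du\|_0^2+\sum\nolimits_n\Big(\int u\cdot E_n\Big)^2
\]
whenever $u$ has mean zero. Apply (ii) to each $E_n$. At $w$, the resulting variation is mapped by $\Fc'$ to a tensor $S_n$, which is $O(\ep)$ in $C^0$ because $n_0$ is large. Add $\hat S_n$ to its first component. This gives a variation $w_n=(\dot\Omega_n,\dot f_n,\dot b_n)$ with $\Fc'w_n=0$ and
\[
\Lambda_n(u):=\int du_I\we\dot\Omega_n^I=-\int u\cdot E_n+O(\ep)\|du\|_0 .
\]
Fix $\delta$ small and then take $\ep$ small. From \eqref{gard} we get
\begin{equation}
\|du\|_0^2\leq C\,\mathcal K(u,u),\qquad
\mathcal K(u,u)=\int\big(|B^{\rm a}|^2+\sigma(T,B)^2\big){\rm vol}+\sum\nolimits_n\Lambda_n(u)^2.
\label{korn}
\end{equation}

\emph{The right inverse.} Given $S$, the Lax--Milgram lemma yields a unique $u$ of mean zero such that $\mathcal K(u,u')=\int du'_I\we\hat S^I$ for all $u'$. Define $R(w)S$ as the sum of
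\[
(B^{\rm a}-\hat S,0,0),\qquad \sum\nolimits_n\Lambda_n(u)\,w_n,\qquad\text{and \eqref{null} with }N=\sigma(T,B).
\]
Then $\Fc'R(w)S=S$. Since $du'_I\we\hat T^I=\sigma(T,B')\,{\rm vol}$, the equation for $u$ says exactly that the first component of $R(w)S$ is closed.

Apart from a term of finite rank, that equation is a second order system in divergence form. It is strongly elliptic by \eqref{gard}. Its coefficients are smooth functions of the two-jet of $w$ and of fixed fields whose norms are polynomial in $1/\ep$. Now \eqref{korn} bounds $\|u\|_1$. Apply \eqref{gard} to the derivatives of $u$, and estimate the commutators by Moser's inequalities and interpolation. This gives the usual tame elliptic estimates, with constants polynomial in $1/\ep$. They imply the required bound on $R(w)$.
\end{proof}

%***************************************************
\section{Corrugations}
%***************************************************

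Fix an admissible subsolution of length $m$. We construct approximate solutions in which $Z_1$ is removed from the defect. Put $v=v_1$. The level sets of $v$ are called \emph{leaves}, and $\av{\cdot}$ is the mean over $t\in S^1$. There are two cases.
\begin{itemize}
\item The \emph{intermediate case} is $m>1$. Here we put $\zeta=dv_m$.
\item The \emph{final case} is $m=1$. Here we assume in addition that
\begin{equation}
\big(\sigma(A,dv_m^2),\,\sigma(K,dv_m^2)\big)\neq(0,0)\quad\text{on }\Sigma\setminus U_0.
\label{nonchar}
\end{equation}
\end{itemize}

\subsection{The ansatz}

\emph{Slow data} consist of a configuration $(\Omega_0,f_0)$, not necessarily closed, and functions $b_j$ such that $D(\Omega_0,f_0)=\sum_je^{2b_j}Z_j$. Near the given subsolution they are parametrized freely by $f_0$, the $b_j$ and a field of rotations. Write $a=e^{b_1}a_1$ and $q_0=q(\Omega_0)$. The subscript $0$ marks objects of the slow data. Using $q_0$, put $\nu=dv/|dv|$ and
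\[
\kappa=a|dv|,\qquad \vec\nu=(\nu_I)=(\nu(e_{0I})),\qquad p_0=\tr A_0^\top,\qquad k_0=\tr K_0^\top.
\]
Complex numbers act on vectors tangent to the leaves by $\ii X=\nu\times X$. Let $\II_0X=\nabla_X\nu$. For such vectors \eqref{A} gives
\begin{equation}
LX:=\sum\nolimits_IX(\nu_I)\,e_{0I}=\II_0X+\ii A_0^\top X .
\label{L}
\end{equation}

For a complex function $z$, let $\Omega_0[z]$ be the triple which is Hodge dual, with respect to $q_0$, to the vectors $\nu_I\nu+z\,e_{0I}^\top$. It is affine in $z$, and its restriction to the leaves does not depend on $z$. For $z\neq0$ it is a framing with metric $q_0+(|z|^2-1)\nu^2$ and orthonormal frame
\begin{equation}
|z|^{-1}\big(\nu_I\nu+z\,e_{0I}^\top\big).
\label{frame}
\end{equation}

\emph{Fast data} are real functions $\tau,\varphi,c$ and an $\R^3$-valued function $\omega$ on $\Sigma\times S^1$, all vanishing where $a=0$. In the final case $c=0$. We define $z$ and $Y\in\R^3$ by
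\[
\arg z=\varphi,\qquad Y=(\operatorname{Re}z,\;\operatorname{Im}z,\;|dv|\,\tau_t),\qquad |Y|^2=1+\kappa^2,
\]
and consider only data for which this is possible with $z\neq0$. With $t=v/\ep$ put
\[
f=\exp_{f_0}(\ep\tau\,\nn_0),\qquad \tilde q=f^*g-\sum\nolimits_{j>1}e^{2b_j}Z_j-\ep c\,\zeta^2.
\]
The profile of $\tilde q$ is $q_0+(a^2-\tau_t^2)\,dv^2=q(\Omega_0[z])$. Make the frame \eqref{frame} orthonormal for $\tilde q$ by polar decomposition, and then rotate its index $I$ by the rotation vector $\ep\omega$. Call the resulting framing $\Omega$. Its profile is $\Omega_0[z]$, and by construction
\begin{equation}
D(\Omega,f)=\sum\nolimits_{j>1}e^{2b_j}Z_j+\ep c\,\zeta^2 .
\label{newD}
\end{equation}

It remains to make $\Omega$ closed. Since $dv\we\Omega_0[z]$ is independent of $t$, the triple
\[
d\Omega=d_x\Omega+\ep^{-1}dv\we\partial_t\Omega
\]
is a two-scale field. It is given by a differential operator in the slow and fast data which is smooth in $\ep$ up to $\ep=0$. Its mean is $d\av\Omega$. So for each $\ep$ it lies in the space $\mathcal E$ of triples $E(x,t)$ of three-forms which are independent of $t$ where $a=0$ and have exact mean.

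Let $\Rc$ be the profile of $d\Omega$. We identify three-forms with functions by means of $q_0$, and put $h=(-\tr L,\,p_0,\,k_0)$.

\begin{lm}\label{res}
We have $\av\Rc=d\,\Omega_0[\av z]$. The function $\omega$ enters $\Rc$ only through the term $|dv|\,\omega_t\times\vec\nu$. Finally,
\begin{equation}
\vec\nu\cdot\Rc=\Div\nu+h\cdot Y-\tfrac12|dv|\,|\zeta^\top|^2c_t.
\label{normal}
\end{equation}
\end{lm}

\begin{proof}
Write $\Omega=\Omega_0[z]+\ep\Omega_1+\ldots$, so that $\Rc=d_x\Omega_0[z]+dv\we\partial_t\Omega_1$. This gives the first two statements.

Since $\sum\nu_Ie_{0I}^\top=0$, the first term contributes to $\vec\nu\cdot\Rc$ the amount
\[
\sum\nolimits_I\nu_I\Div(\nu_I\nu+ze_{0I}^\top)=\Div\nu-\tr(Lz)=\Div\nu-Y_1\tr L+p_0Y_2 .
\]
The restriction of $\Omega$ to a leaf is a unit vector of $\R^3$ times the area form of $\tilde q$. On the leaf, $\tilde q=q_0+\ep(2\tau K_0-c\,\zeta^2)+O(\ep^2)$. So the second term contributes $|dv|\,\partial_t(k_0\tau-\frac12c|\zeta^\top|^2)$.
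\end{proof}

\subsection{The leading order}

Let $P=(1,0,0)$. Put $\mu=(0,0,1)$ in the intermediate case and $\mu=h/|h|$ in the final case. By \eqref{nonchar}, the vector $V=P-(P\cdot\mu)\mu$ is non-zero on $\supp a$. The plane $\mu\cdot(Y-P)=0$ meets the sphere $|Y|^2=1+\kappa^2$ in the circle
\begin{equation}
Y=P-V+\frac{V\cos\ell+(\mu\times V)\sin\ell}{\cos\ell_0},\qquad \ell_0=\arctan\frac{\kappa}{|V|}.
\label{circle}
\end{equation}
Define $\ell(x,t)$ by
\[
\sin(\ell/2)=\sin(\ell_0/2)\,\Gamma(t),
\]
where $\Gamma$ is the positive multiple of $\tanh(n\cos t)$ with $\av{\Gamma^2}=1$. Then $\av{\cos\ell}=\cos\ell_0$ and $\av{\sin\ell}=0$, so $\av Y=P$. The loop $Y$ is smooth and equals $P$ where $a=0$. Where $a>0$, the derivative $\ell_t$ vanishes only at $t=0$ and $t=\pi$.

Note that $Y_1\geq1$ for $|\ell|\leq\ell_0$, and that $\max|\Gamma|\to1$ as $n\to\infty$. Given a small $\delta>0$, we can therefore fix $n$ so that
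\begin{equation}
|\ell|<\pi/2,\qquad Y_1>1-\delta .
\label{Y1}
\end{equation}

In the final case we need a little more freedom. Let $\eta_1(t),\eta_2(t)\geq0$ be bump functions supported in $(0,\pi/2)$ and $(\pi/2,\pi)$. Where $a>0$, the function $\ell$ has opposite signs on these intervals, so the vectors $\av{\eta_1\partial_\ell Y}$ and $\av{\eta_2\partial_\ell Y}$ span $\mu^\perp$. Let $\vartheta(x)$ be a small function with compact support in $\{a>0\}$. We may replace $\ell$ by
\begin{equation}
\ell+\vartheta(x)+\gamma_1(x)\eta_1(t)+\gamma_2(x)\eta_2(t),
\label{shift}
\end{equation}
where the implicit function theorem determines $\gamma_1,\gamma_2$ from the condition $\av Y=P$. All the properties above persist. The function $\vartheta$ will be chosen in Section 7.2.

The loop determines $\varphi$. It also determines a periodic $\tau$ of mean zero, because $\av{Y_3}=0$. In the final case \eqref{normal} is then independent of $t$. In the intermediate case $\tau=0$, and we choose $c$ of mean zero so that \eqref{normal} is independent of $t$. This is possible since $\zeta^\top\neq0$. Lastly we choose $\omega$ of mean zero so that the part of $\Rc$ orthogonal to $\vec\nu$ is independent of $t$.

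We have now assigned fast data, in a smooth way, to all slow data near the given subsolution. By Lemma \ref{res} they satisfy
\begin{equation}
\Rc=\av\Rc=d\Omega_0 .
\label{lead}
\end{equation}
In particular $\Rc=0$ at the subsolution itself.

\subsection{All orders}

\begin{lm}\label{onto}
At the data just described, the linearization of $\Rc$ with respect to the slow and fast data maps onto $\mathcal E$.
\end{lm}

\begin{proof}
First let $E=dM$ be independent of $t$. By (S3) there is a closed $\dot\Omega$ such that $M+\dot\Omega$ is the variation of $\Omega_0$ in a variation of slow data. Differentiating \eqref{lead} in this direction produces $E$.

It remains to produce a given $E$ of mean zero, up to terms independent of $t$. Variations of $\omega$ produce any part orthogonal to $\vec\nu$. So we need only produce $\vec\nu\cdot E$ in \eqref{normal}. In the intermediate case we vary $c$.

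In the final case we use a partition of unity on $\Sigma$. Near $\partial U_0$ we vary $\varphi$. This works because $\partial_\varphi(h\cdot Y)=p_0$ on $\partial U_0$, and $p_0>0$ there by (S2). Where $a>0$, the plane of \eqref{circle} is transverse to the sphere. So there is $\dot Y$ tangent to the sphere with $h\cdot\dot Y=\vec\nu\cdot E$. Its mean is orthogonal to $h$, and can be cancelled by adding $(\gamma_1\eta_1+\gamma_2\eta_2)\partial_\ell Y$. After that, $\dot Y$ comes from periodic variations of $\tau$ and $\varphi$.
\end{proof}

\begin{pro}\label{approx}
There are slow and fast data, smooth in $\ep$ and equal to those of Section 6.2 at $\ep=0$, whose configurations satisfy (i)--(iii) of Proposition \ref{corr} with the tensors $Z_2,\ldots,Z_m$. In the intermediate case one can have $\tau=\ep\tilde\tau$ for any prescribed $\tilde\tau(x,t)$ which vanishes where $a=0$.
\end{pro}

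\begin{proof}
Seek the data as power series in $\ep$. For $n\geq1$, the coefficient of $\ep^n$ in $d\Omega$ is the linearization of $\Rc$ applied to the $n$-th coefficient of the data, plus an element of $\mathcal E$ determined by the earlier coefficients. Lemma \ref{onto} solves these equations recursively. Borel summation then gives (i).

In the intermediate case the variations in Lemma \ref{onto} have $\dot\tau=0$. We may therefore insert $\tau=\ep\tilde\tau$ before starting the recursion.

For (ii), take a variation of the data which produces $E$ in Lemma \ref{onto}, and differentiate the ansatz in that direction. By \eqref{newD} the defect varies by a combination of $Z_2,\ldots,Z_m$. Here we use that $a_m>0$ on the support of $c$.

For (iii), take $\Theta^I=\theta_0^I+(\operatorname{Re}z-1)\nu_I\nu$. Its exterior derivative is bounded because $dv\we\nu=0$. Evaluating on \eqref{frame} gives a matrix with symmetric part $\cos\varphi\,\delta_{IJ}$, and $\cos\varphi>0$ by \eqref{Y1}.
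\end{proof}

By \eqref{Y1}, the new framing is homotopic to the old one.

%***************************************************
\section{Removal of the defect}
%***************************************************

We now verify hypothesis (iv) for the configurations of Proposition \ref{approx}. Their tensor $A$ is symmetric up to $O(\ep^\infty)$, and we identify it with its symmetric part. Define $\psi$ by $\tanh\psi=Y_3/|Y|$. Then $(\varphi,\psi)$ are coordinates on the hemisphere $Y_1>0$. Appendix A shows that $\ep A$ and $\ep K$ are two-scale fields with profiles
\begin{equation}
\frac{|z|}{|dv|}\,\varphi_t\,dv^2\qquad\text{and}\qquad\frac{|z|}{|dv|}\,\psi_t\,dv^2 .
\label{big}
\end{equation}

\subsection{The intermediate steps}

\begin{lm}\label{step}
An admissible subsolution of length $m>1$ can be replaced by one of length $m-1$ which satisfies \eqref{nonchar} for its last term, and at which $\Fc$ is tamely surjective. The homotopy class is preserved. The changes of $f$ in $C^1$ and of $Z_m$ in $C^0$ are arbitrarily small.
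\end{lm}

\begin{proof}
Apply Proposition \ref{approx} with $\tilde\tau=-Ca_1^2\cos2t$. The normal displacement is $\ep^2\tilde\tau$. Hence $K$ itself is a two-scale field, with profile
\[
K_0+4Ca_1^2\cos 2t\;dv^2.
\]
On $\bar U_1$ this equals $K_0$, which is positive definite. So (iv) holds there. Moreover, the profile of $\sigma(K_0,\zeta^2)$ is positive near $\bar U_1\setminus U_0$, and $\sigma(dv^2,\zeta^2)>0$. We can thus fix $C$ so large that the profile of $\sigma(K,\zeta^2)$ is positive on $(\Sigma\setminus U_0)\times\{0,\pi\}$.

Outside $\bar U_1$ and for $t\neq0,\pi$, we have $\varphi_t=\ell_t\neq0$. By \eqref{big} the profile of $\sigma(\ep A,\zeta^2)$ is then non-zero. So at each point of $(\Sigma\setminus U_0)\times S^1$, at least one of $\sigma(\ep A,\zeta^2)$ and $\sigma(K,\zeta^2)$ has non-zero profile.

This has two consequences. First, outside $\bar U_1$ the tensor $Z_m$ is a positive multiple of $\zeta^2$, so \eqref{s3} gives (iv) and Proposition \ref{corr} applies. Second, by compactness, the resulting closed configuration satisfies \eqref{nonchar} for small $\ep$.

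By \eqref{newD} its defect is a combination of $Z_2,\ldots,Z_m$ with smooth coefficients close to $1$, which gives (S1). On $\bar U_1$ the configuration has changed by $O(\ep)$ in $C^2$, so (S2) persists. Tame surjectivity gives (S3).
\end{proof}

\subsection{The final step}

Let $m=1$. Suppose that \eqref{nonchar} holds and that $\Fc$ is tamely surjective at the subsolution. After the corrugation no tensor $Z_j$ is left, so the timelike tensor must be built from $A$ and $K$ alone.

Now $q(\Omega)=f^*g$. Let $\hat\nu$ be the unit normal of the leaves in this metric, and $\II$ their second fundamental form. By Appendix A, all components of $A$ and $K$ other than $A(\hat\nu,\hat\nu)$ and $K(\hat\nu,\hat\nu)$ are two-scale fields. For $X$ tangent to the leaves, the profiles are
\begin{equation}
\begin{gathered}
\II=\cosh\psi\,\frac{\II_0}{|Y|}+\sinh\psi\,K_0^\top,\qquad
K^\top=\sinh\psi\,\frac{\II_0}{|Y|}+\cosh\psi\,K_0^\top,\qquad
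\ii A^\top=e^{\ii\varphi}L-\II,\\
A(X,\hat\nu)=X\varphi+A_0(X,\nu),\qquad K(X,\hat\nu)=X\psi+K_0(X,\nu)/|Y| .
\end{gathered}
\label{prof}
\end{equation}
Put $p=\tr A^\top$ and $k=\tr K^\top$. By \eqref{prof}, the profile of $(p,k)$ is the gradient in $(\varphi,\psi)$ of the function
\[
\tr\II-\tr(e^{\ii\varphi}L)=h\cdot(Y-P)/|z| .
\]
This function vanishes transversally on the circle \eqref{circle}. Hence the profile of $(p,k)$ is non-zero, and it is orthogonal to $(\partial_\ell\varphi,\partial_\ell\psi)$.

Consider the tensors
\[
T=pA+kK,\qquad W=pK-kA .
\]
We have $\tr T^\top=p^2+k^2$, $\tr W^\top=0$, and $\sigma(T)+\sigma(W)=(p^2+k^2)(\sigma(A)+\sigma(K))$. The scalar constraint \eqref{gauss}, together with \eqref{s2} applied to $W$, gives
\begin{equation}
\sigma(T)=(p^2+k^2)\,G(\nn,\nn)+\tfrac12|W^\top|^2+|(W\hat\nu)^\top|^2+O(\ep^\infty).
\label{key}
\end{equation}
The right-hand side is a two-scale field. Solving \eqref{s2} for $T(\hat\nu,\hat\nu)$, we see that $T$ is a two-scale field, although $A$ and $K$ are not.

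Let $\Gc(x,t)$ be the profile of $\big(W^\top,(W\hat\nu)^\top\big)$. It has four components, since $W^\top$ is symmetric and traceless. Hypothesis (iv) holds in each of the following situations.
\begin{itemize}
\item In $U_0$, because $K$ is positive definite.
\item Where $\Gc\neq0$, because $T$ is timelike by \eqref{key} and the weak energy condition. This covers $\partial U_0$. Indeed, $\Gc=0$ there would make $p_0K_0-k_0A_0$ a multiple of $\nu^2$, contrary to (S2).
\item Where $\ell_t\neq0$, by \eqref{s3}. Indeed, one of the profiles \eqref{big} is then a non-zero multiple of $dv^2$, and $\sigma(T,dv^2)>0$.
\end{itemize}
Only the turning points $t=0,\pi$ over $\{a>0\}$ remain. They form a set of dimension three, on which $\Gc=0$ is a system of four equations. Appendix B turns this count into a proof of the following statement.

\begin{lm}\label{gen}
After an arbitrarily $C^4$-small change of the subsolution, which preserves all its stated properties, there is a small $\vartheta$ in \eqref{shift} such that $\Gc\neq0$ on $(\Sigma\setminus U_0)\times\{0,\pi\}$.
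\end{lm}

With this choice (iv) holds everywhere. Proposition \ref{corr} then gives a smooth closed configuration with zero defect.

\subsection{Proof of Theorem \ref{main}}

(a) Start with Lemma \ref{init}. Apply Lemma \ref{step} $m-1$ times, and then Section 7.2. The result is a closed framing $\Omega$ in the given class with $q(\Omega)=f^*g$.

Every step before the last changes $f$ arbitrarily little in $C^1$. In the last step $f$ moves by $O(\ep)$, and its slope changes by $|Y_3|+O(\ep)$. By \eqref{Y1},
\[
Y_3^2\leq1+\kappa^2-Y_1^2\leq\kappa^2+2\delta .
\]
Here $\delta$ is arbitrarily small. So is $\kappa$, by the smallness of $Z_m$ in Lemma \ref{init}. Thus $f$ is as $C^1$-close to $f_*$ as we wish, and in particular it is an embedding.

(b) Enclose the compact set in the interior of a connected compact domain with smooth boundary, and let $\Sigma'$ be the double of this domain. In Gaussian coordinates $g=-ds^2+q_s$. Keep $q_s$ unchanged on a neighbourhood $O'$ of the compact set, and extend it to $\Sigma'$.

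The energy condition may now fail outside $O'$. It was used only pointwise, to check (iv) in the final step. In that step we apply Proposition \ref{corr} with one tensor $Z=\chi\,q_{s=0}$. Here $\chi\geq0$ vanishes on a smaller neighbourhood $O\Subset O'$, and is positive outside a compact subset of $O'$. Where $\chi>0$ the tensor $Z$ is timelike, and where $\chi=0$ the argument of Section 7.2 applies. The final defect is a multiple of $Z$, so it vanishes on $O$. \qed

%***************************************************
\section{Summary and outlook}
%***************************************************

The first order system \eqref{sys} was known to describe real-analytic vacuum data locally. We have shown that it describes all data of class $C^{l,\alpha}\times C^{l-1,\alpha}$, $l\geq1$, locally and in the same regularity. We have also shown that its global smooth solutions generate every orientable, spatially closed, maximal globally hyperbolic vacuum spacetime.

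The symmetry between $d\theta^I$ and the momenta pointed out in \cite{os} is essential in the proof. The scalar constraint is invariant under rotations of the pair $(A,K)$, and this is what yields \eqref{key}.

Two questions are not answered here. The first is whether a closed hypersurface needs to be moved at all, which is Bryant's question. Our hypersurfaces are close to the given one in $C^1$, but the construction gives no bound on their extrinsic curvature. The second is whether a non-compact Cauchy surface can be treated as a whole.

\appendix

%***************************************************
\section{The tensors $A$ and $K$ of a corrugation}
%***************************************************

Let $\hat\nu$ be the unit normal of the leaves for $q(\Omega)$, and let $\II$ be their second fundamental form. From \eqref{A},
\[
\sum\nolimits_IX(\hat\nu_I)\,e_I=\II X+\ii A^\top X,\qquad
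2A(X',\hat\nu)=\sum\nolimits_Iq(\Omega)\big(\nabla_{X'}e_I^\top,\;\ii e_I^\top\big),
\]
where $X$ is tangent to the leaves and $X'$ is arbitrary.

Derivatives of two-scale fields along the leaves are two-scale fields. So are all first derivatives of the metric of the leaves, because its profile is independent of $t$. In coordinates adapted to the leaves, the Christoffel symbols in the two formulas involve only such derivatives. Hence $\II$ and $A(X,\cdot)$ are two-scale fields.

By \eqref{frame}, the profiles of $\hat\nu_I$ and $e_I^\top$ are $\nu_I$ and $e^{\ii\varphi}e_{0I}^\top$. Also $\sum_I|e_I^\top|^2=2$. Comparison with \eqref{L} gives the formulas for $A$ in \eqref{prof}. Taking $X'=\hat\nu$ gives
\[
A(\hat\nu,\hat\nu)=\ep^{-1}\varphi_t\,|dv|/|z|+O(1).
\]
Since $A$ is symmetric up to $O(\ep^\infty)$, the first formula in \eqref{big} follows.

In the intermediate case $\psi$ has zero profile and $K$ is bounded, so the second formula is clear. In the final case $f_0^*g=q_0+\kappa^2\nu^2$, so $\mathbf m=df_0(\nu)/|Y|$ is a unit vector. The profile of $df(\nu)$ is $|Y|\mathbf m+Y_3\nn_0$, and that of $df(X)$ is $df_0(X)$. Therefore $df(\hat\nu)$ and $\nn$ have the profiles
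\[
\cosh\psi\,\mathbf m+\sinh\psi\,\nn_0\qquad\text{and}\qquad\sinh\psi\,\mathbf m+\cosh\psi\,\nn_0 .
\]
For the metric $f_0^*g$, the second fundamental form of the leaves is $\II_0/|Y|$. Differentiating the two normals along the leaves now gives the remaining formulas in \eqref{prof}. Differentiating $\nn$ along $\hat\nu$ gives $K(\hat\nu,\hat\nu)=\ep^{-1}\psi_t|dv|/|z|+O(1)$, which completes \eqref{big}.

%***************************************************
\section{Proof of Lemma \ref{gen}}
%***************************************************

By \eqref{circle}, \eqref{shift} and \eqref{prof}, the values $\Gc(x,0)$ and $\Gc(x,\pi)$ are smooth functions of the three-jet of $(\Omega_0,f_0,a)$ and the one-jet of $\vartheta$ at $x$. The same formulas define $\Gc$ for nearby closed configurations which solve $D=a^2dv^2$ only approximately. Near $\partial U_0$ we have $\Gc\neq0$, and this is stable under small changes. It therefore suffices to consider $\mathcal C\times\{0,\pi\}$ for a compact set $\mathcal C\subset\{a>0\}$.

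\emph{Step 1: infinitesimal deformations.} Fix $x\in\mathcal C$. We claim that elements of $\ker\Fc'$ produce arbitrary symmetric variations $(\dot A_0,\dot K_0)$ at $x$, while leaving $q_0$, $\II_0$ and $\kappa$ unchanged there.

Let $u$ be a function with $u(x)=0$ and $du\we dv\neq0$ at $x$. Let $\chi$ be a cut-off function with small support, equal to $1$ near $x$. Consider the variation \eqref{AK} with
\[
N_i=-s_i\lambda^{-2}\chi\cos\lambda u,\qquad s_1,s_2\in\R,\quad\lambda\to\infty .
\]
By \eqref{lapse} it rotates the frame by $\nabla N_1$, and it changes $q_0$ by $O(\lambda^{-1})$ in $C^1$. Hence at $x$
\[
\dot A_0=s_1\,du^2+O(\lambda^{-1}),\qquad \dot K_0=s_2\,du^2+O(\lambda^{-1}).
\]
Its image under $\Fc'$ has the form $\operatorname{Re}(\lambda^{-2}Se^{\ii\lambda u})$.

By \eqref{dq}, as $\eta$ ranges over triples of one-forms, the tensors $q'(du\we\eta)$ fill the hyperplane $\sigma(\cdot,du^2)=0$. Since $\sigma(Z_1,du^2)>0$ on $\supp\chi$, we can write $S=q'(du\we\eta)+\gamma Z_1$. Add the variation
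\[
\dot\Omega=\operatorname{Re}\,d\big({-\ii}\lambda^{-3}\eta\,e^{\ii\lambda u}\big),\qquad \dot b=\operatorname{Re}\big(\lambda^{-2}\gamma\,e^{\ii\lambda u}\big).
\]
This leaves an error of the same form with $\lambda^{-3}$ in place of $\lambda^{-2}$. Repeat the procedure finitely many times, and remove the last error by the right inverse of $\Fc'$. The total correction is $O(\lambda^{-1})$ in $C^1$ for $\dot\Omega$ and $\dot b$, and in $C^2$ for $\dot f$.

The variations of $(A_0,K_0,q_0,\II_0,\kappa)$ at $x$ produced by $\ker\Fc'$ form a subspace of a finite-dimensional space. It is closed, so it contains the limit $(s_1du^2,s_2du^2,0,0,0)$. The squares $du^2$ span the symmetric tensors, and the claim follows.

\emph{Step 2: submersivity.} Fix $(x,t)\in\mathcal C\times\{0,\pi\}$. Take $\dot A_0^\top$ and $\dot K_0^\top$ traceless. Then $h$, $\varphi$, $\psi$, $p$ and $k$ do not change at $(x,t)$, and \eqref{prof} gives
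\[
\dot K^\top=\cosh\psi\,\dot K_0^\top,\qquad \ii\dot A^\top=e^{\ii\varphi}\,\ii\dot A_0^\top-\sinh\psi\,\dot K_0^\top .
\]
Since $(p,k)\neq0$, the variation of $W^\top$ is arbitrary.

A variation $\dot\vartheta$ with $\dot\vartheta(x)=0$ leaves $W^\top$ unchanged at $(x,t)$. It changes $W(X,\hat\nu)$ by
\[
(p\,\partial_\ell\psi-k\,\partial_\ell\varphi)\,X\dot\vartheta .
\]
The first factor is non-zero, because $(p,k)$ and $(\partial_\ell\varphi,\partial_\ell\psi)$ are non-zero and orthogonal. Thus the variation of $\Gc(x,t)$ is arbitrary. By compactness, one finite-dimensional space of such variations suffices for all points of $\mathcal C\times\{0,\pi\}$. Let $s$ be a linear parameter on this space.

\emph{Step 3: avoiding zero.} Since $\Fc'$ is onto, we can add terms of degrees $2,\ldots,5$ in $s$ to obtain a polynomial family which solves $D=a^2dv^2$ up to $O(|s|^6)$. Along this family, $s\mapsto\Gc(s,x,t)$ is a submersion near $s=0$, uniformly in $(x,t)$.

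For small $\varrho>0$, cover $\mathcal C\times\{0,\pi\}$ by $O(\varrho^{-15})$ balls of radius $\varrho^5$. If $|\Gc|\leq\varrho^5$ somewhere in one of these balls, then $|\Gc|\leq C\varrho^5$ at its centre. Since $\Gc$ has four components, this happens for a fraction $O((\varrho^5/\varrho)^4)=O(\varrho^{16})$ of the parameters $|s|\leq\varrho$. The total excluded fraction is $O(\varrho)$. So for some $|s|\leq\varrho$ we have $|\Gc|>\varrho^5$ on all of $\mathcal C\times\{0,\pi\}$.

Theorem \ref{NM} corrects this member of the family to an exact subsolution. The correction is $O(\varrho^6)$ in $\|\cdot\|_d$, hence in $C^4$. For small $\varrho$ it leaves $\Gc$ non-zero. It also preserves (S1), (S2), \eqref{nonchar} and tame surjectivity, and therefore (S3). \qed

\end{document}
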